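\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Korselt's Criterion with Two Arbitrary Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix non-zero integers $a_1,a_2,b_1,b_2$ with $a_1\neq a_2$, and consider the square-free composite $n$ such that $p-a_1\mid n-b_1$ and $p-a_2\mid n-b_2$ for every prime $p\mid n$. We show that an arithmetic progression contains infinitely many such $n$ exactly when no congruence prevents it, a condition which can be checked by a finite computation. It follows that there are infinitely many $a$-Williams numbers for every $a\neq 0$, which answers a question of Echi. It also follows that infinitely many composite numbers pass the Perrin test with a Q-signature, which settles the Q case of a question of Adams and Shanks. The proof uses two theorems from 2026 preprints: the extended Riemann hypothesis and Hughes's theorem on multiplicative functions at shifted primes.
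\end{abstract}

\section{Introduction}
A composite number $n$ which passes the Fermat test to every base is called a \emph{Carmichael number}. Korselt \cite{K} observed that these are the square-free composites for which $p-1\mid n-1$ whenever $p$ is a prime factor of $n$, and Alford, Granville, and Pomerance \cite{AGP} proved that there are infinitely many. Larsen \cite{L} has since determined which arithmetic progressions contain them. Alford, Granville, and Pomerance also asked about the condition $p-a\mid n-b$. Wright \cite{Wr} treated the case $a=b$ under a strong conjecture on the least prime in a progression.

Better primality tests lead to two such conditions at once. In 1977, Williams \cite{Wi} asked for a Carmichael number with the additional property that $p+1\mid n+1$ for all $p\mid n$. Echi \cite{Ec} called a square-free composite $n$ an \emph{$a$-Williams number} if $p-a\mid n-a$ and $p+a\mid n+a$ for all $p\mid n$. He asked whether one exists for each $a\neq0$, and found examples for certain special $a$. In 1982, Adams and Shanks \cite{AS} introduced a test based on Perrin's sequence, in which primes exhibit one of three signatures, called S, Q, and I. They asked whether a composite number can pass with a Q- or an I-signature. Arno \cite{Ar} showed that none below $10^{14}$ does, and the infinite family of Perrin pseudoprimes constructed by Grantham \cite{Gr} has S-signatures only.

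Very recently, Shunia \cite{S} answered the question of Williams. He showed that at least $x^c$ square-free composites $n\leq x$ satisfy $p\equiv 11\md{24}$ and $p^2-1\mid n-p$ for all $p\mid n$, and he reports an independent proof of infinitude by Ivanov. This is the closest work to ours. Our main theorem solves the general problem
\begin{equation}\label{system}
p-a_1\mid n-b_1\quad\text{and}\quad p-a_2\mid n-b_2\qquad\text{for every prime }p\mid n
\end{equation}
in every arithmetic progression. Here and throughout, $a_1,a_2,b_1,b_2$ are fixed non-zero integers with $a_1\neq a_2$. We state the result below as Theorem \ref{main}, after describing the method.

The basic plan goes back to Erd\H{o}s \cite{Er}. One looks for a large set of primes $p$ whose shifts $p-a_i$ all divide a comparatively small modulus, and then for a product of these primes in the right residue class. Under the Riemann hypothesis for Dirichlet $L$-functions, the second step can be carried out when the primes form a fairly dense subset of $[1,Z]$ and the logarithm of the modulus is a small power of $Z$. We now know that one shift of a prime can be made as smooth as this requires. We do not know how to do the same for two shifts simultaneously.

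The way around this is to use two sets of primes, each of which takes care of congruences created by the other. Such a division of labor appears in \cite{L}, and we use it in the form given in \cite{S}. All the primes in both sets have $p-a_1$ smooth. The first set $\mathcal R$ is chosen by the pigeonhole principle so that the numbers $p-a_2$ involve few prime factors in total. It is too sparse for character sum estimates to apply. The second set is a short list of primes drawn at random, whose products are well distributed modulo everything chosen before the draw. Each random prime $p$ brings new moduli with it, namely the large prime factors of $p-a_2$. These are generic, and for that reason the products of $\mathcal R$ can be shown to cover them.

Two difficulties arise once we leave the case $a_i=b_i=\pm1$. The first concerns the prime factors of $p-a_2$ of intermediate size, which are too numerous to be put in the modulus in advance and too small to be treated as generic. One could require all the random primes to share these factors. That is harmless when $a_2=-1$, since the primes then lie in a class of order two (compare \cite[Proposition 4.1]{S}). In general, it confines their products to the powers of $a_2$. In Sections \ref{sieve} and \ref{family}, we show instead that at a suitable scale there are no intermediate factors at all.

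The second difficulty is that our primes may lie in a proper subgroup which misses the residue we need. An auxiliary prime can move the target to the identity, but its own shifts then impose new conditions, and unless $b_i=a_i$ these have non-trivial targets again. In Section \ref{exceptional}, we list the troublesome characters for all conductors up to a large bound, before any modulus has been chosen. In Section \ref{modulus}, we choose auxiliary primes whose shifts bring in no new character from the list. The new moduli are treated in Section \ref{newprime}, and the pieces are assembled in Section \ref{products}.

Call a square-free composite number satisfying \eqref{system} a \emph{solution}. Given a positive integer $Q$, we say that a square-free positive integer $n$ \emph{passes modulo $Q$} if the following hold for each prime $p\mid n$ and each $i\in\{1,2\}$:
\begin{itemize}
\item $p\neq a_i$
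\item $\gcd(p-a_i,Q)\mid n-b_i$
\end{itemize}
We say that the progression $r\md m$ is \emph{compatible} if, for every $Q$, it contains infinitely many integers which pass modulo $Q$. A solution other than $b_1$ or $b_2$ passes modulo every $Q$, so an incompatible progression contains only finitely many solutions. There is no other obstruction.

\begin{theorem}\label{main}
There is an absolute constant $\kappa>0$ such that every compatible progression contains more than $x^{\kappa}$ solutions up to $x$, once $x$ is sufficiently large in terms of the progression and $a_1,a_2,b_1,b_2$.
\end{theorem}

In Section \ref{end}, we show that compatibility can be decided using one explicit value of $Q$. There we also answer the questions of Echi and of Adams and Shanks mentioned in the abstract (Theorems \ref{echi} and \ref{perrin}), and we determine which integers divide a $1$-Williams number (Theorem \ref{divisors}).

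All of these results come from one proposition. Given a modulus $W$, call a reduced class $u\md W$ \emph{stable} if no prime power exactly dividing $W$ divides $u-a_1$ or $u-a_2$. For a prime $p\neq a_i$, let $h_i(p)$ be the largest divisor of $p-a_i$ which is coprime to $W$. If $p$ lies in a stable class $u$ then
\begin{equation}\label{split}
|p-a_i|=\gcd(u-a_i,W)\,h_i(p).
\end{equation}

\begin{proposition}\label{workhorse}
Let $g$ and $W$ be positive integers such that every prime factor of $30ga_1a_2(a_1-a_2)b_1b_2$ divides $W$. Let $u_1,\ldots,u_t$ be stable classes mod $W$, where $t\geq1$. For large $x$, there are more than $x^{2\kappa}$ square-free composite $\Pi\leq x$ such that $\Pi\equiv u_1\cdots u_t\md W$, each prime $p\mid\Pi$ lies in one of the classes $u_j$, and
$$h_i(p)\mid g\Pi-b_i\qquad(p\mid\Pi,\ i\in\{1,2\}).$$
\end{proposition}

We refer to these values of $\Pi$ as \emph{seeds}. In Sections \ref{sieve}--\ref{products}, the data $g,W,u_1,\ldots,u_t$ are fixed. Appending $\phi(W)$ copies of $u_1$ to the list changes nothing, so we assume $t\geq2$.

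Two of our inputs, Lemmas \ref{hughes} and \ref{erh}, rest on preprints from 2026. We use them as theorems, as is done in \cite{S}, and our results depend on them. Everything else we quote is classical. The value of $\kappa$ is extremely small, and we have not tried to improve it. The method does not reach three shifts, nor the I-signature, which involves $p^2+p+1$. In both cases we lack a substitute for $\mathcal R$.

\section{Notation}
The letters $p$, $q$, and $\ell$ always denote primes, and $i$ is $1$ or $2$. We write $(m,n)$ for the greatest common divisor and $\phi$ for Euler's function. An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$. A character mod $N$ is extended multiplicatively to fractions whose numerator and denominator are coprime to $N$.

The main parameter is $Z$, which tends to infinity. Implied constants, and the rate of decay in $o(1)$, may depend on all the fixed data unless they are called absolute.

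For reference, we collect the other parameters here. Section \ref{sieve} provides absolute constants $s,C_0\geq1$. From Section \ref{family} onward, $J$ is the least positive integer with $C_0(0.99)^J<1/5$, and
$$K=40^J+1,\qquad A=15C_0K,\qquad \delta=\frac1{20sA^K},\qquad \kappa=\frac{\delta}{50}.$$
We set $y=Z^{\delta}$. The parameter $Y$ will be one of the numbers $y^{40^j}$ with $0\leq j<J$, so that
\begin{equation}\label{sizes}
y\leq Y,\qquad Y^{40}\leq y^{K-1}\leq Z^{1/20}.
\end{equation}
In particular, $Z^{o(1)}$ and $Y^{o(1)}$ mean the same thing. We will construct nested sets of primes $\mathcal S\supset\mathcal D\supset\mathcal P\supset\mathcal R$, of which the first three have $Z^{1-o(1)}$ elements.

\section{Primes with a Smooth Shift}\label{sieve}
We begin by stating the four results from the literature on which the construction relies.

\begin{lemma}\label{hughes}
Fix an integer $a\neq0$, and let $V=\exp((\log Z)^{1/3})$. Uniformly over multiplicative functions $f$ with $|f|\leq1$,
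$$\sum_{p\leq Z}f(p-a)\log p=\prod_{\ell\leq V}\Big(1-\frac1\ell\Big)^{-1}\sum_{\substack{1\leq v\leq Z\\ \ell\mid v\,\Rightarrow\,\ell>V}}f(v-a)+o(Z),$$
where terms with a non-positive argument are omitted.
\end{lemma}
\begin{proof}
This is a weak form of Hughes's comparison theorem \cite[Theorem 3]{H}. The case $a=\pm1$ is restated in \cite[(2.6)]{S}.
\end{proof}

\begin{lemma}\label{erh}
The following hold for $X\geq2$, with absolute implied constants.
\begin{enumerate}
\item[(a)] If $\chi$ is a non-principal character mod $N$ then $$\sum_{p\leq X}\chi(p)\log p\ll X^{1/2}\log^2(NX).$$
\item[(b)] If $F/\mathbb Q$ is Galois of degree $n$ and $D$ is the product of the ramified primes, then the number of primes up to $X$ which split completely in $F$ is $\mathrm{Li}(X)/n+O(X^{1/2}\log(nDX))$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are standard consequences of the Riemann hypothesis for Dedekind zeta functions. See \cite[Theorem 13.7]{MV} for (a), and \cite{LO} and \cite[Th\'eor\`eme 4 and Proposition 6]{Se} for (b). The hypothesis itself is a recent theorem of OpenAI (see \cite[Section 1.4]{S}), and a second proof is given in \cite[Theorem 1.1]{ERH}.
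\end{proof}

\begin{lemma}\label{fundamental}
There is an absolute constant $s\geq1$ with the following property. For any set $\mathcal L$ of primes in $[7,z]$, there are weights $\lambda_d^{\pm}\in[-1,1]$ with $\lambda_1^\pm=1$, supported on square-free $d\leq z^s$ composed of primes in $\mathcal L$, such that for all integers $v$,
$$\sum_{d\mid v}\lambda_d^-\leq \mathbf 1_{v\text{ has no prime factor in }\mathcal L}\leq\sum_{d\mid v}\lambda_d^+.$$
Moreover, if $f$ is multiplicative and $0\leq f(\ell)\leq\frac1{\ell-1}$, then each of the sums $\sum_d\lambda_d^\pm f(d)$ lies between $\frac12\prod_{\ell\in\mathcal L}(1-f(\ell))$ and $2\prod_{\ell\in\mathcal L}(1-f(\ell))$.
\end{lemma}
\begin{proof}
This is the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}.
\end{proof}

\begin{lemma}\label{wolke}
Let $\Psi(X,y;d,c)$ count the $y$-smooth $n\leq X$ with $n\equiv c\md d$, and let $\Psi_d(X,y)$ count those with $(n,d)=1$. Writing $\tau$ for the divisor function, we have uniformly in $2\leq y\leq X$,
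$$\sum_{d\leq X^{1/3}}\tau(d)\max_{(c,d)=1}\Big|\Psi(X,y;d,c)-\frac{\Psi_d(X,y)}{\phi(d)}\Big|\ll\frac X{\log^{3}X}.$$
\end{lemma}
\begin{proof}
Without $\tau(d)$, and with any power of the logarithm, this is due to Wolke \cite{Wo}; see also \cite{FT}. The weight is inserted using the Cauchy--Schwarz inequality and the trivial bound $O(X/\phi(d))$ for each maximum.
\end{proof}

Let $\mathcal S$ be the set of primes $p\leq Z$ with $p\equiv u_1\md W$ for which $p-a_1$ is positive and $y$-smooth. The next proposition says that, up to an absolute constant, the prime factors of $p-a_2$ above $y$ behave no worse on $\mathcal S$ than they would for a random integer. It is essential that the constant does not depend on $\delta$. The proof follows \cite[Section 3]{S}, but allows a general weight $\Phi$.

\begin{proposition}\label{domination}
There is an absolute constant $C_0\geq1$ such that the following holds for any fixed $\delta\in(0,1)$ and $y=Z^\delta$. First, $|\mathcal S|\gg Z/\log Z$. Second, let $\gamma_d\in[-1,1]$ be supported on square-free $d\leq Z^{1/10}$ all of whose prime factors exceed $y$. Suppose that $\Phi(v)=\sum_{d\mid v}\gamma_d$ is non-negative for all $v$, and that $\sum_d\gamma_d/\phi(d)\leq\Gamma$ for a constant $\Gamma\geq0$. Then
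$$\sum_{p\in\mathcal S}\Phi(p-a_2)\leq(C_0\Gamma+o(1))|\mathcal S|.$$
\end{proposition}
\begin{proof}
Put $e=(u_1-a_1,W)$, $W'=W/e$, and $c=(u_1-a_1)/e$. Then $(c,W')=1$, and by stability $W'$ has the same prime factors as $W$. The integers congruent to $u_1$ mod $W$ are those of the form $en+a_1$ with $n\equiv c\md{W'}$. Let $\mathcal N$ be the set of $y$-smooth positive $n\leq(Z-a_1)/e$ coprime to $W$, and put
$$\mathfrak M=\frac{W}{\phi(W)}\cdot\frac{|\mathcal N|}{\phi(W')\log Z}.$$
By Dickman's theorem and inclusion-exclusion, $|\mathcal N|\gg Z$, and for each fixed $d$ coprime to $W$ the proportion of $\mathcal N$ divisible by $d$ tends to $1/d$. That proportion is also $O(1/d)$ uniformly in $d$. Since $n/\phi(n)$ is the sum of $1/\phi(d)$ over square-free $d\mid n$, dominated convergence gives
\begin{equation}\label{meanvalue}
\sum_{n\in\mathcal N}\frac n{\phi(n)}\leq(2+o(1))|\mathcal N|.
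\end{equation}

We first bound $|\mathcal S|$ from below. Write a positive integer $v$ as $v'\prod_{\ell\mid W}\ell^{\nu_\ell(v)}$ with $(v',W)=1$. Then $v\equiv u_1-a_1\md W$ if and only if $v'\equiv c\md{W'}$ and $\nu_\ell(v)=\nu_\ell(e)$ for each $\ell\mid W$. We detect the first condition with characters mod $W'$, and the others by averaging $\zeta^{\nu_\ell(v)-\nu_\ell(e)}$ over the circle $|\zeta|=1$. This expresses the indicator function of the $y$-smooth $v\equiv u_1-a_1\md W$ as an average, with coefficients of modulus one, of multiplicative functions bounded by $1$. Hence Lemma \ref{hughes} applies to it.

To the right-hand side of that lemma we apply the weights $\lambda_d^-$ for the primes $\ell\leq V$ not dividing $W$. The condition $d\mid en+a_1$ puts $n$ in a reduced class mod $d$, so Lemma \ref{wolke}, for the moduli $W'd$, gives
$$\sum_{p\in\mathcal S}\log p\geq\prod_{\ell\leq V}\Big(1-\frac1\ell\Big)^{-1}\frac1{\phi(W')}\sum_{n\in\mathcal N}\sum_{(d,n)=1}\frac{\lambda_d^-}{\phi(d)}+o(Z).$$
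For each $n$, the inner sum is at least $\frac12\prod_{\ell\leq V,\,\ell\nmid W}(1-\frac1{\ell-1})$ by Lemma \ref{fundamental}. Therefore $|\mathcal S|\geq c_1\mathfrak M$ for large $Z$, with $c_1>0$ absolute.

For the upper bound, use the weights $\lambda_d^+$ for the primes $\ell\leq z=Z^{1/(10s)}$ not dividing $W$. The primes $p\leq z$ contribute $O(Z^{1/5})$ to the sum in question, and the others contribute at most
$$\sum_{\substack{n\in\mathcal N\\ n\equiv c\md{W'}}}\ \sum_{d\mid en+a_1}\lambda_d^+\sum_{d'\mid en+a_1-a_2}\gamma_{d'}.$$
Only coprime pairs $d,d'$ occur, since a common prime factor would exceed $y$ and divide $a_2$. Each coprime pair puts $n$ in a reduced class mod $dd'$, and $d'$ is coprime to every element of $\mathcal N$. By Lemma \ref{wolke}, the last expression is
$$\frac1{\phi(W')}\sum_{n\in\mathcal N}\ \sum_{\substack{d,d'\\ (d,nd')=1}}\frac{\lambda_d^+\gamma_{d'}}{\phi(d)\phi(d')}+o(\mathfrak M).$$
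Dropping the condition $(d,d')=1$ changes the inner sum by $O(y^{-1}\log^2Z)$, after which it factors. By Lemma \ref{fundamental} and Mertens' theorem,
$$0\leq\sum_{(d,n)=1}\frac{\lambda_d^+}{\phi(d)}\leq \frac{c_2}{\log Z}\cdot\frac W{\phi(W)}\cdot\frac n{\phi(n)}$$
with $c_2$ absolute. Using \eqref{meanvalue}, we obtain the bound $(2c_2\Gamma+o(1))\mathfrak M$, and we may take $C_0=\max(1,2c_2/c_1)$.
\end{proof}

\section{Constructing a Family of Primes}\label{family}
From now on, $J$, $K$, $A$, and $\delta$ have the values listed in Section 2.

\begin{proposition}\label{familyprop}
For large $Z$, there exist $Y\in\{y^{40^j}:0\leq j<J\}$, a coloring of the primes not dividing $W$ with the colors $1$ and $2$, and a set $\mathcal D\subset\mathcal S\cap(Z/\log Z,Z]$ of size $Z^{1-o(1)}$, such that each $p\in\mathcal D$ has the following properties:
\begin{enumerate}
\item Every prime factor of $h_i(p)$ has color $i$
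\item $h_2(p)$ has at least $K$ distinct prime factors greater than $y$
\item $h_2(p)$ is the product of a $Y$-smooth number and a square-free number $k(p)>1$ whose prime factors all lie in $(Y^{40},Z/\log Z]$
\end{enumerate}
\end{proposition}

Property 1 ensures that the two kinds of congruence never conflict. Property 2 will be used to construct $\mathcal R$, and Property 3 is the gap promised in the introduction.

\begin{proof}
For $0\leq j<K$, apply Proposition \ref{domination} with $\gamma_d=\lambda_d^+$, the upper weights for the primes in $(y^{A^j},y^{A^{j+1}}]$. These are supported on $d\leq y^{sA^K}=Z^{1/20}$, and by Mertens' theorem we can take $\Gamma=3/A$. Thus the proportion of $p\in\mathcal S$ for which one of these $K$ intervals contains no prime factor of $p-a_2$ is at most $3C_0K/A+o(1)=1/5+o(1)$.

Next, for $0\leq j<J$, let $\lambda_{d,j}^-$ be the lower weights for the primes in $I_j=(y^{40^j},y^{40^{j+1}}]$, and take
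$$\Phi(v)=\prod_{j=0}^{J-1}\Big(1-\sum_{d\mid v}\lambda_{d,j}^-\Big).$$
Every factor is non-negative, and $\Phi(v)\geq1$ if $v$ has a prime factor in each $I_j$. Since the $I_j$ are disjoint and $\lambda^-_{1,j}=1$, the coefficients $\gamma_d$ of $\Phi$ lie in $[-1,1]$. They are supported on $d\leq y^{2s\cdot40^J}\leq Z^{1/10}$. Each sum $\sum_d\lambda_{d,j}^-/\phi(d)$ lies between $\frac1{80}+o(1)$ and $\frac1{20}+o(1)$, so we can take $\Gamma=0.99^J$. Thus the proportion of $p\in\mathcal S$ for which $p-a_2$ has a prime factor in every $I_j$ is at most $1/5+o(1)$.

Discard both of these sets. Also discard the primes $p\leq Z/\log Z$, and the $O(Z/y)$ primes for which $p-a_2$ is divisible by the square of a prime greater than $y$. At least half of $\mathcal S$ remains. For some $j$, therefore, at least $|\mathcal S|/(2J)$ of the remaining $p$ have no prime factor of $p-a_2$ in $I_j$. Put $Y=y^{40^j}$, so that $I_j=(Y,Y^{40}]$. These primes have Property 2. They also have Property 3, because $h_2(p)$ has a prime factor greater than $y^{A^{K-1}}>Y$, while Property 2 bounds all of its prime factors by $2Z/y$.

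Finally, color the primes not dividing $W$ independently and uniformly at random. The numbers $h_1(p)$ and $h_2(p)$ are coprime, since every prime factor of $a_1-a_2$ divides $W$, and they have $o(\log Z)$ prime factors. So each $p$ has Property 1 with probability $Z^{-o(1)}$, and some coloring retains $Z^{1-o(1)}$ of our primes.
\end{proof}

\section{Isolating Exceptional Characters}\label{exceptional}
Let $\mathcal C$ be the set of primitive characters, including the trivial one, whose conductor is at most $\exp(Y^2)$ and has no prime factor in $\mathcal D$. We identify a power of such a character with the primitive character inducing it, so that $\mathcal C$ is closed under taking powers. Put
$$B=\lceil100Z/|\mathcal D|\rceil=Z^{o(1)}.$$
The next lemma combines a second moment argument from \cite[Section 2]{GC} with a deletion process like that of \cite[Proposition 4.1]{S}.

\begin{lemma}\label{dichotomy}
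There exist $\mathcal P\subset\mathcal D$ with $|\mathcal P|\geq|\mathcal D|/2$ and $\mathcal X\subset\mathcal C$ with $|\mathcal X|<B$ such that every $\chi\in\mathcal X$ is identically $1$ on $\mathcal P$, while every other $\chi\in\mathcal C$ satisfies
\begin{equation}\label{spread}
\frac1{|\mathcal P|}\sum_{p\in\mathcal P}|1-\chi(p)|^2\geq B^{-3}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal T\subset\mathcal D$ have at least $|\mathcal D|/2$ elements. We claim that fewer than $B$ characters $\chi\in\mathcal C$ satisfy $\Re\sum_{p\in\mathcal T}\chi(p)\geq|\mathcal T|/2$. If $\chi_1,\ldots,\chi_B$ did, then the Cauchy--Schwarz inequality and Lemma \ref{erh}(a) would give
$$\frac{B^2|\mathcal T|}4\leq\sum_{p\leq Z}\Big|\sum_{j=1}^B\chi_j(p)\Big|^2\log p\leq2BZ+O(B^2Z^{1/2}Y^4)\leq3BZ.$$
This says that $B|\mathcal D|\leq24Z$, contrary to the definition of $B$.

Start with $\mathcal T=\mathcal D$. As long as there is a $\chi\in\mathcal C$ for which the set $\{p\in\mathcal T:\chi(p)\neq1\}$ is non-empty and has at most $|\mathcal D|/(2B)$ elements, delete that set from $\mathcal T$. Each step makes a new character identically $1$ on $\mathcal T$. After $B$ steps half of $\mathcal D$ would remain, contradicting the claim, so the process stops earlier. Let $\mathcal P$ be the final set, and let $\mathcal X$ consist of the $\chi\in\mathcal C$ which are identically $1$ on it. The claim gives $|\mathcal X|<B$.

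Suppose \eqref{spread} fails for some $\chi\in\mathcal C$. For $|z|=1$ we have $|1-z^j|\leq j|1-z|$ and $|1-z|^2=2-2\Re z$. Hence $\Re\sum_{p\in\mathcal P}\chi^j(p)\geq|\mathcal P|/2$ for $0\leq j<B$. These $B$ powers cannot be distinct, so $\chi$ has order less than $B$. Then $|1-\chi(p)|\geq4/B$ whenever $\chi(p)\neq1$, and there are at most $|\mathcal P|/(16B)$ such $p\in\mathcal P$. Since the process has stopped, there are none, and $\chi\in\mathcal X$.
\end{proof}

\section{Constructing $M$}\label{modulus}
We now build the part of the modulus which is fixed before any primes are drawn at random. The first step is the set $\mathcal R$.

\begin{lemma}\label{reservoir}
There is a set $\mathcal R\subset\mathcal P$ with $|\mathcal R|=\lceil y^{K-1}\rceil$ such that the least common multiple of the $h_2(p)$ for $p\in\mathcal R$ is $\exp(O(y\log Z))$.
\end{lemma}
\begin{proof}
For each $p\in\mathcal P$, write $h_2(p)=q_1\cdots q_Kh$ with primes $q_j>y$, and attach to $p$ the tuple $(\lfloor q_1/y\rfloor,\ldots,\lfloor q_K/y\rfloor,h)$. Its entries are positive integers with product at most $2Z/y^K$, so there are at most $2Zy^{-K}(1+\log 2Z)^K$ possible tuples. One of them is therefore attached to at least $y^KZ^{-o(1)}$ primes, and we choose $\mathcal R$ among these. On $\mathcal R$, the value of $h$ is constant and each $q_j$ takes at most $y+1$ values.
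\end{proof}

Let $L$ be the least common multiple of the $h_2(p)$ for $p\in\mathcal R$ and of all prime powers up to $2Z$ whose underlying prime is at most $Y$ and does not divide $W$. Write $L=L_1L_2$, where the prime factors of $L_i$ have color $i$. Then $\log L\ll Y\log Z$, every prime up to $Y$ divides $WL$, and no element of $\mathcal D$ divides $WL$. Moreover,
\begin{equation}\label{old}
h_1(p)\mid L_1\ \text{ and }\ \frac{h_2(p)}{k(p)}\,\Big|\,L_2\quad(p\in\mathcal P),\qquad h_2(p)\mid L_2\quad(p\in\mathcal R).
\end{equation}

Next come the auxiliary primes. They will supply the correct residue mod $WL$, so that the rest of the seed only has to be $1$ mod $WL$.

\begin{lemma}\label{auxiliary}
There are primes $\pi_1,\ldots,\pi_t>Z$ such that, with $\pi=\pi_1\cdots\pi_t$ and
$$M=WL\prod_{j=1}^th_1(\pi_j)h_2(\pi_j),$$
the following hold.
\begin{enumerate}
\item[(a)] $\pi_j\equiv u_j\md W$ for each $j$, and $g\pi\equiv b_i\md{L_i}$ for each $i$.
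\item[(b)] The numbers $W$, $L$, $\pi_j$, $h_1(\pi_j)$, $h_2(\pi_j)$, for $1\leq j\leq t$, are pairwise coprime.
\item[(c)] $M\pi\leq\exp(Y^2)$, and no element of $\mathcal D$ divides $M$.
\item[(d)] If the conductor of $\chi\in\mathcal X$ divides $M$ then it divides $WL$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $\chi\in\mathcal X$ whose conductor has a prime factor not dividing $WL$, select one such factor. It necessarily exceeds $Y$. Let $\mathcal F$ consist of the selected primes together with $\mathcal D$. No element of $\mathcal F$ divides $WL$, we have $|\mathcal F|\leq Z$, and
\begin{equation}\label{forbidden}
\sum_{\ell\in\mathcal F}\frac1\ell\leq\frac BY+\sum_{Z/\log Z<p\leq Z}\frac1p=o(1).
\end{equation}

There are units $c_1,\ldots,c_t$ mod $L$ such that $gc_1\cdots c_t\equiv b_i\md{L_i}$ and such that no $c_j$ is congruent to $a_1$ or $a_2$ modulo any prime $\ell\mid L$. Indeed, $g$ and the $b_i$ are units mod $L$. Once $c_3,\ldots,c_t$ have been chosen, $c_2$ is determined by $c_1$, which must avoid at most four of the $\ell-1\geq6$ reduced classes mod $\ell$.

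We choose the $\pi_j$ in order. Put $M_j=WL\prod_{j'<j}\pi_{j'}h_1(\pi_{j'})h_2(\pi_{j'})$. Assume inductively that its listed factors are pairwise coprime, that it has no prime factor in $\mathcal F$, and that $\log M_j\ll Y\log Z$. Take a reduced class mod $M_j$ which is $u_j$ mod $W$, which is $c_j$ mod $L$, and which avoids $a_1$ and $a_2$ modulo every other prime factor of $M_j$. Let $X=(M_jZ)^{10}$. By Lemma \ref{erh}(a) and the prime number theorem, the class contains $\gg X/(\phi(M_j)\log X)$ primes $p\in(X/2,X]$.

We discard those $p$ for which some $\ell\in\mathcal F$ divides $p(p-a_1)(p-a_2)$. By the Brun--Titchmarsh inequality, each $\ell\leq X^{1/2}$ removes a proportion $O(1/\ell)$, and the total is $o(1)$ by \eqref{forbidden}. The larger $\ell$ remove $O(ZX^{1/2})=O(X^{3/5})$ primes altogether, which is also negligible. Let $\pi_j$ be any remaining prime. The numbers $\pi_j$, $h_1(\pi_j)$, and $h_2(\pi_j)$ are coprime to $M_j$ by the choice of class. They are coprime to each other because the prime factors of $a_1a_2(a_1-a_2)$ divide $W$. This completes the inductive step.

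Since $t$ is fixed, (a), (b), and (c) follow. For (d), note that $M$ has no prime factor in $\mathcal F$. So every prime factor of the conductor divides $WL$, and $M/(WL)$ is coprime to $WL$.
\end{proof}

\section{Adjoining a New Prime}\label{newprime}
Let $N\leq\exp(Y^4)$ be a positive integer with no prime factor in $\mathcal R$. A prime $q\in(Y^{40},Z/\log Z]$ not dividing $N$ will be called \emph{$N$-bad} if there is a character $\chi$ mod $Nq$ whose component mod $q$ is non-trivial and for which
$$\sum_{p\in\mathcal R}|1-\chi(p)|^2<Y^5.$$

\begin{proposition}\label{bad}
For large $Z$ and every such $N$, the sum of $1/q$ over the $N$-bad primes is at most $Y^{-4}$.
\end{proposition}

We divide into cases according to the order of the component mod $q$. Large orders are excluded by applying the idea of Gallagher's larger sieve \cite{Ga} to a set of products, as in \cite[Section 7]{L}. Small orders are excluded by counting primes which split in Kummer fields, as in Hooley's work on Artin's conjecture \cite{Ho}. The use of ratios to eliminate the modulus $N$, followed by these two arguments, is due to Shunia \cite[Section 5]{S}. We need different ranges of the parameters, so we give a full proof.

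\begin{proof}
Put $H=\lceil2Y^4\rceil$, $E=\lceil1/\delta\rceil$, and $R=E\lceil Y^{30}\rceil$. By \eqref{sizes}, $\mathcal R$ contains $R$ disjoint blocks of $H$ primes. Since $2^H>N$, two different subsets of the $j$th block have the same product mod $N$. Let $w_j$ be the ratio of these products. Then $w_j\equiv1\md N$, and $w_j$ is a non-empty product of primes from its block with exponents $\pm1$. In particular, $w_1,\ldots,w_R$ are multiplicatively independent. They do not depend on $q$.

Let $q$ be $N$-bad, let $\chi$ be a character witnessing this, and let $\psi$ be its component mod $q$. Then $\psi(w_j)=\chi(w_j)$, and $|1-\chi(w_j)|$ is at most the sum of $|1-\chi(p)|$ over the $j$th block. By the Cauchy--Schwarz inequality,
\begin{equation}\label{close}
\sum_{j=1}^R|1-\psi(w_j)|^2\leq HY^5\leq3Y^9.
\end{equation}

Suppose first that $\psi$ has order greater than $Y^9$. Divide the $w_j$ into $E$ groups of size $\lceil Y^{30}\rceil$, and let $\mathcal W$ be the set of products containing one ratio from each group. These products are distinct, so $|\mathcal W|\geq y^E\geq Z$. For $1\leq f\leq Y^9$, inequality \eqref{close} gives $\sum_j|1-\psi^f(w_j)|^2\leq3Y^{27}$. The mean of $\psi^f$ over each group is therefore $1+O(Y^{-3/2})$, and so is its mean over $\mathcal W$. These powers of $\psi$ are distinct. If $w$ and $w'$ are chosen independently and uniformly from $\mathcal W$, orthogonality gives
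$$(q-1)\Pr\big(w\equiv w'\md q\big)=\sum_{\xi\bmod q}\Big|\frac1{|\mathcal W|}\sum_{v\in\mathcal W}\xi(v)\Big|^2\geq(1+o(1))Y^9.$$
The event $w=w'$ contributes at most $1$ to the left-hand side, so
$$\Pr\big(w\neq w'\text{ and }w\equiv w'\md q\big)\geq\frac{Y^9}{2q}.$$
When $w\neq w'$, the numerator of $w-w'$ is a non-zero integer of absolute value at most $Z^{2EH}$, and so has $O(Y^4\log Z)$ prime factors. Summing over $q$, we find that the bad primes of this kind have reciprocal sum $O(Y^{-5}\log Z)$.

Now suppose that $\psi$ has order at most $Y^9$, and let $\ell$ be a prime dividing the order. Then $\ell\mid q-1$, and the kernel of $\psi$ consists of $\ell$th powers. If $\psi(w_j)\neq1$ then $|1-\psi(w_j)|\geq4Y^{-9}$. So by \eqref{close}, all but at most $Y^{27}$ of the $w_j$ are $\ell$th powers mod $q$. Fix $\lceil Y^{29}\rceil$ disjoint sets of indices $I\subset\{1,\ldots,R\}$, each of size $\lceil\log Z\rceil$. For at least half of them, $q$ splits completely in
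$$F_{\ell,I}=\mathbb Q\big(\zeta_\ell,\ w_j^{1/\ell}:j\in I\big),$$
where $\zeta_\ell$ is a primitive $\ell$th root of unity.

Each $w_j$ has valuation $\pm1$ at a prime which is unramified in $\mathbb Q(\zeta_\ell)$ and which occurs in no other ratio. By Kummer theory, $F_{\ell,I}$ has degree $n=(\ell-1)\ell^{|I|}$. Thus $n\geq Z^{1/2}$ and $\log n\ll\log^2Z$. Only $\ell$ and the primes in the blocks indexed by $I$ can ramify, so the product $D$ of the ramified primes satisfies $\log D\ll Y^4\log^2Z$. By Lemma \ref{erh}(b) and partial summation, the primes in $(Y^{40},Z]$ which split completely in $F_{\ell,I}$ have reciprocal sum
$$\ll Z^{-1/2}\log Z+Y^{-20}\cdot Y^4\log^2Z\ll Y^{-15}.$$
Averaging over $I$ and summing over $\ell\leq Y^9$, we see that the bad primes of this second kind have reciprocal sum $O(Y^{-6})$. Both estimates are uniform in $N$, and the proposition follows.
\end{proof}

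\section{Constructing Seeds}\label{products}
Let $T=\lceil Y^3\rceil$, and draw $p_1,\ldots,p_T$ independently and uniformly from $\mathcal P$. Set $N_0=M$ and $N_j=N_{j-1}k(p_j)$. Whatever the outcome, no element of $\mathcal D$ divides $N_j$, and $2ZN_j\leq\exp(Y^4)$. By Lemma \ref{auxiliary}(c), every character mod $M$ is induced by a member of $\mathcal C$. We call it \emph{exceptional} if that member lies in $\mathcal X$.

\begin{lemma}\label{draw}
The following all hold with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] The numbers $M,k(p_1),\ldots,k(p_T)$ are pairwise coprime.
\item[(b)] Every character $\chi$ mod $N_T$ which is not induced by a character mod $M$ satisfies $\sum_{p\in\mathcal R}|1-\chi(p)|^2\geq Y^5$.
\item[(c)] The sum of $\prod_{j=1}^T\big|\frac{1+\chi(p_j)}2\big|$ over the non-exceptional characters $\chi$ mod $M$ is at most $1/4$.
\end{enumerate}
\end{lemma}
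\begin{proof}
Say that the $j$th draw \emph{fails} if some prime $q\mid k(p_j)$ either divides $N_{j-1}$ or is $(N_{j-1}d)$-bad, where $d$ is the product of the prime factors of $k(p_j)$ smaller than $q$. Condition on the earlier draws. The number $p_j-a_2$ lies in $[1,2Z]$ and is divisible by $dq$. So by Proposition \ref{bad}, the number of values of $p_j$ which fail is at most
$$\sum_{\substack{q\mid N_{j-1}\\ q>Y^{40}}}\frac{2Z}q+\sum_d\ \sum_{q\text{ is }(N_{j-1}d)\text{-bad}}\frac{2Z}{dq}\ll\frac{Z\log Z}{Y^4},$$
where $d$ runs over the integers up to $2Z$ with no prime factor in $\mathcal R$. As $|\mathcal P|=Z^{1-o(1)}$, the probability that any draw fails is at most $TY^{-4}Z^{o(1)}=o(1)$.

Suppose no draw fails. Then (a) holds. For (b), take the last $j$ for which $\chi$ has a non-trivial component at a prime factor of $k(p_j)$, and let $q$ be the largest such factor. With $d$ as above, $\chi$ is induced by a character mod $N_{j-1}dq$. The required inequality holds because $q$ is not $(N_{j-1}d)$-bad.

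For (c), we use the identity $|\frac{1+z}2|^2=1-\frac14|1-z|^2$ for $|z|=1$. If $\chi$ is not exceptional, then by \eqref{spread} the expected value of $|\frac{1+\chi(p_j)}2|$ is at most $\exp(-1/(8B^3))$. The expected value of the sum in (c) is thus at most $\exp(Y^2-T/(8B^3))=o(1)$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{workhorse}]
Fix an outcome satisfying Lemma \ref{draw}, and write $N=N_T$. Since $k(p_j)>1$, part (a) and \eqref{old} show that the $p_j$ are distinct and lie outside $\mathcal R$. By part (a) and Lemma \ref{auxiliary}(b), there is a unit $v_0$ mod $N$ with
\begin{align*}
v_0&\equiv1\md{WL},\\
g\pi v_0&\equiv b_i\md{h_i(\pi_1)\cdots h_i(\pi_t)}\qquad(i\in\{1,2\}),\\
g\pi v_0&\equiv b_2\md{k(p_1)\cdots k(p_T)}.
\end{align*}
Suppose $v\equiv v_0\md N$ is a product of distinct elements of $\mathcal R\cup\{p_1,\ldots,p_T\}$. We claim that $\Pi=\pi v$ is a seed. It is square-free and composite, its prime factors lie in the classes $u_j$, and $\Pi\equiv\pi\equiv u_1\cdots u_t\md W$. Lemma \ref{auxiliary}(a) gives $g\Pi\equiv b_i\md{L_i}$. Together with \eqref{old} and the last two congruences for $v_0$, this shows that $h_i(p)\mid g\Pi-b_i$ for all $p\mid\Pi$, as claimed.

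It remains to count such $v$. Form $v$ at random by including each element of $\mathcal R$ with probability $\rho=y^{-1/2}$ and each $p_j$ with probability $1/2$, all independently. Then
$$\phi(N)\Pr\big(v\equiv v_0\md N\big)=\sum_{\chi\bmod N}\overline{\chi(v_0)}\prod_{p\in\mathcal R}\big(1-\rho+\rho\chi(p)\big)\prod_{j=1}^T\frac{1+\chi(p_j)}2.$$
There are three kinds of terms. If $\chi$ comes from an exceptional character mod $M$, then it is identically $1$ on $\mathcal P$, and $\chi(v_0)=1$ by Lemma \ref{auxiliary}(d). Each such term equals $1$, and the principal character provides at least one. The non-exceptional characters mod $M$ contribute at most $1/4$ in absolute value, by Lemma \ref{draw}(c). For the remaining characters, we use Lemma \ref{draw}(b) and the identity
$$|1-\rho+\rho z|^2=1-\rho(1-\rho)|1-z|^2\qquad(|z|=1).$$
Their total is at most $\exp(Y^4-\rho Y^5/4)=o(1)$, since $\rho\geq Y^{-1/2}$. Therefore $v\equiv v_0\md N$ with probability at least $1/(2N)$.

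Put $\mu=\rho|\mathcal R|\geq Y^{39}$. By Chernoff's inequality, the number of elements taken from $\mathcal R$ lies in $[\mu/2,2\mu]$ except with probability at most $2\exp(-\mu/8)<1/(4N)$. Each outcome in this range has probability at most $\rho^{\mu/2}$. We thus obtain at least
$$\frac{\rho^{-\mu/2}}{4N}\geq y^{\mu/5}$$
seeds, each of size at most $\pi Z^{T+2\mu}\leq Z^{3\mu}$.

Finally, $\mu=(1+o(1))Z^{\delta(K-3/2)}$. Given a large $x$, choose $Z$ so that $\log x=4Z^{\delta(K-3/2)}\log Z$. Then our seeds are at most $x$, and there are at least $x^{\delta/20-o(1)}>x^{2\kappa}$ of them.
\end{proof}

\section{Constructing Solutions from Seeds}\label{end}
Given a progression $r\md m$, put
$$Q_1=30m\,|a_1a_2(a_1-a_2)b_1b_2|,\qquad Q_2=Q_1\prod_{\substack{p\mid Q_1\\ p\neq a_1,a_2}}|(p-a_1)(p-a_2)|.$$

\begin{proof}[Proof of Theorem \ref{main}]
By compatibility, some $n\equiv r\md m$ with $n\nmid Q_1$ passes modulo $Q_2$. Put $g=(n,Q_1)$, and write $n/g=q_1\cdots q_t$, so that $t\geq1$ and no $q_j$ divides $Q_1$. Let $Q$ be the largest divisor of $Q_2$ coprime to $n/g$. Then $Q_1\mid Q$. If $p\mid g$ then $p-a_i$ divides $Q_2$, and hence divides $n-b_i$. No $q_j$ can divide $p-a_i$, since it would then divide $b_i$. Therefore
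\begin{equation}\label{smallprimes}
p-a_i\mid(Q,n-b_i)\qquad(p\mid g).
\end{equation}

Let $W=Q\prod_{\ell\mid Q}\ell$. We lift each class $q_j\md Q$ to a stable class $u_j\md W$. If $\ell^f$ exactly divides $Q$, there are $\ell$ lifts modulo $\ell^{f+1}$, and we must avoid at most two. When $\ell=2$ we must avoid at most one, because $2^f\nmid a_1-a_2$. So a stable lift exists, and it satisfies
\begin{equation}\label{lift}
(u_j-a_i,W)=(q_j-a_i,Q)\mid(Q,n-b_i).
\end{equation}

Let $\Pi$ be a seed given by Proposition \ref{workhorse}. Then $g\Pi$ is square-free and composite, and $g\Pi\equiv n\md Q$. In particular, $g\Pi\equiv r\md m$. For $p\mid g$, the conditions $p-a_i\mid g\Pi-b_i$ follow from \eqref{smallprimes}. For $p\mid\Pi$, they follow from \eqref{split}, \eqref{lift}, and the relation $h_i(p)\mid g\Pi-b_i$. The progression therefore contains more than $(x/g)^{2\kappa}>x^\kappa$ solutions up to $x$ when $x$ is large.
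\end{proof}

The proof shows that $r\md m$ is compatible if and only if it contains a single $n\nmid Q_1$ which passes modulo $Q_2$. This depends only on $(n,Q_2)$ and on the classes mod $Q_2$ of the other prime factors of $n$. If a class contains more than $\phi(Q_2)$ of these factors, we may delete $\phi(Q_2)$ of them. Since every reduced class contains infinitely many primes, compatibility can be decided by a finite search.

When $b_i=a_i$, there is never an obstruction in a reduced class, and we obtain a little more than \eqref{system}.

\begin{theorem}\label{echi}
Let $a_1$ and $a_2$ be distinct non-zero integers, and let $(r,m)=1$. For large $x$, there are more than $x^\kappa$ odd square-free composite $n\leq x$ with $n\equiv r\md m$ such that every prime $p\mid n$ satisfies
$$p\equiv r\md m\qquad\text{and}\qquad(p-a_1)(p-a_2)\mid n-p.$$
In particular, there are infinitely many $a$-Williams numbers for each $a\neq0$.
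\end{theorem}
\begin{proof}
Take $b_i=a_i$ and $g=1$. Choose a prime $u\equiv r\md m$ not dividing $Q_1$, and let $W=\big(Q_1(u-a_1)(u-a_2)\big)^2$. The class $u\md W$ is stable. Let $n$ be a seed for $t=1$ and $u_1=u$, and let $p\mid n$. Then $n\equiv p\md W$ and $n\equiv a_i\equiv p\md{h_i(p)}$. These three moduli are pairwise coprime, and by \eqref{split} their product is divisible by $(p-a_1)(p-a_2)$. For the last assertion, take $a_1=a$ and $a_2=-a$.
\end{proof}

We turn to the test of Adams and Shanks. For $k\in\mathbb Z$, let $P(k)$ be the sum of the $k$th powers of the roots of $X^3-X-1$, a polynomial of discriminant $-23$. This is Perrin's sequence. The \emph{signature} of $n$ is
$$\big(P(-n-1),P(-n),P(-n+1),P(n-1),P(n),P(n+1)\big)\bmod n.$$
An odd number $n$ passes the test \emph{with a Q-signature} if $\big(\frac{-23}n\big)=-1$ and its signature is
\begin{equation}\label{signature}
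\big(\alpha^{-2}+2\alpha,\ -1,\ \alpha,\ \alpha,\ 0,\ \alpha^2+2\alpha^{-1}\big)
\end{equation}
for some root $\alpha$ of $X^3-X-1$ mod $n$.

\begin{theorem}\label{perrin}
For large $x$, more than $x^\kappa$ composite numbers $n\leq x$ pass the test of Adams and Shanks with a Q-signature.
\end{theorem}
\begin{proof}
Let $n$ come from Theorem \ref{echi} with $a_1=1$, $a_2=-1$, and the class $5\md{23}$. Since $5$ is a non-residue mod $23$, quadratic reciprocity gives $\big(\frac{-23}n\big)=-1$, and likewise $\big(\frac{-23}p\big)=-1$ for each $p\mid n$. Thus $X^3-X-1$ has one root $\alpha\in\mathbb F_p$ and two conjugate roots $\beta,\gamma\in\mathbb F_{p^2}$. As $n\equiv p\md{p^2-1}$, we have $\alpha^n=\alpha$, $\beta^n=\gamma$, and $\gamma^n=\beta$. Using $\beta+\gamma=-\alpha$ and $\beta\gamma=\alpha^{-1}$, we find in $\mathbb F_p$ that
\begin{gather*}
P(n)=P(1)=0,\qquad P(-n)=P(-1)=-1,\\
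P(\pm(n+1))=\alpha^{\pm2}+2\alpha^{\mp1},\qquad P(\pm(n-1))=1+\frac\beta\gamma+\frac\gamma\beta=\alpha^3-1=\alpha.
\end{gather*}
Since $n$ is square-free, the Chinese remainder theorem gives \eqref{signature}.
\end{proof}

Our last application is to a progression which is not reduced.

\begin{theorem}\label{divisors}
An integer $g>1$ divides a $1$-Williams number if and only if $g$ is square-free, $(g,6)=1$, and
$$p'\nmid p^2-1\quad\text{and}\quad(p-1,p'+1)=2\qquad\text{for all primes }p,p'\mid g.$$
In that case, it divides more than $x^\kappa$ of them up to $x$ for large $x$.
\end{theorem}
\begin{proof}
A $1$-Williams number $n$ is a Carmichael number, so it is odd. If $p$ and $p'$ divide $n$, then $p-1$ and $p+1$ are coprime to $n$, and $(p-1,p'+1)$ divides $(n-1,n+1)=2$. Also, $n$ has a prime factor $p\neq3$, and $3\mid p^2-1$, so $3\nmid n$. This proves necessity.

For sufficiency, we show that $0\md g$ is compatible for $a_1=b_1=1$ and $a_2=b_2=-1$. It is enough to treat $Q$ divisible by $12g$. Write $\ell^*=\ell$ for odd $\ell$, and $2^*=4$. For each prime $\ell\mid Q$ not dividing $g$, the hypothesis provides a sign $\epsilon_\ell\in\{\pm1\}$ such that no prime factor of $g$ is congruent to $-\epsilon_\ell$ mod $\ell^*$. Choose $t\in\{2,3\}$ so that $t$ plus the number of prime factors of $g$ is odd. We look for $n=gq_1\cdots q_t$, with large distinct primes $q_j$, such that for each $\ell^f$ exactly dividing $Q$:
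\begin{itemize}
\item if $\ell\mid g$ then every $q_j$ is $2$ mod $\ell$
\item if $\ell\nmid g$ then $n\equiv\epsilon_\ell\md{\ell^f}$ and no $q_j$ is $-\epsilon_\ell$ mod $\ell^*$
\end{itemize}
The second requirement can be met for $\ell\geq5$: after fixing $q_3$ if it is present, $q_2$ is determined by $q_1$, which must avoid at most two reduced classes. For $\ell\in\{2,3\}$, every prime factor of $g$ is $\epsilon_\ell$ mod $\ell^*$. We take $q_2,\ldots,q_t$ to be $\epsilon_\ell$ mod $\ell^*$ as well, and the choice of $t$ then forces the same of $q_1$.

By Dirichlet's theorem there are infinitely many such $n$, and we check that they pass modulo $Q$. Let $p\mid n$. A prime $\ell\mid g$ divides neither $p-1$ nor $p+1$. For any other $\ell\mid Q$, we have $\ell^f\mid n-\epsilon_\ell$, while $(p+\epsilon_\ell,\ell^f)$ is $1$ or $2$ and so divides $n+\epsilon_\ell$. Theorem \ref{main} now completes the proof.
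\end{proof}

For example, $5$ and $85$ each divide infinitely many $1$-Williams numbers, while $3$, $35$, and $65$ divide none.

\end{document}
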